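\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\begin{center}
{\large\em The Picard number of arbitrary subvarieties\\ of toric Fano varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Let $X$ be a smooth complex toric Fano variety of dimension $n$, and let $S_3$ be the blow-up of $\pr{2}$ in three non-collinear points. Casagrande \cite[theorem 2.4]{cas03} proved that the Picard number of an irreducible invariant divisor $D\subset X$ satisfies $\rho_X-\rho_D\leq 3$, and that equality forces $X$ to be a toric $S_3$-bundle. We extend this bound to subvarieties of any codimension, invariant or not.

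For an irreducible closed subvariety $V\subset X$, let $\N(V,X)\subseteq\N(X)$ be the span of the classes of curves contained in $V$, and set
\[ c(V)=\rho_X-\dim\N(V,X). \]
Then $\rho_X-\rho_V\leq c(V)$, with equality if $V$ is invariant.

Much is known when $V$ is a divisor or a point. Nill \cite{nill} extended the bound for invariant divisors to $\Q$-factorial Gorenstein toric Fano varieties. For a prime divisor in any Fano manifold one has $c(D)\leq 8$, and $c(D)\leq 3$ unless the manifold has a Del Pezzo factor of Picard number at least 5 \cite{cas12}; in particular $c(D)\leq 3$ in the toric case. The maximum of $c(D)$ is called the Lefschetz defect, and the values 3 and 2 are studied in \cite{crs,cas26}. For a point $c(V)=\rho_X$. Here Casagrande \cite{cas06} showed that $\rho_X\leq 2n$ and $(\iota-1)\rho_X\leq n$, where the pseudo-index $\iota$ is the least anticanonical degree of a rational curve in $X$. He and Nill \cite{hn} recently proved $\rho_X\leq 2n$ for all Gorenstein toric Fano varieties. We know of no published bound for $c(V)$, independent of $n$, in codimension two or more.

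Our main result (theorem~\ref{main}) is that \emph{every irreducible subvariety $V\subset X$ of codimension $k\geq 1$ satisfies}
\[ \rho_X-\rho_V\leq c(V)\leq 4k-1. \]
Nothing is assumed about the singularities of $V$, its normal bundle, or its position with respect to the torus action. For $k=1$ we recover the bound 3. We also show that \emph{$(\iota-1)\,c(V)\leq k$}, which is optimal for every $\iota\geq 2$. Along the way we find that \emph{an invariant $V$ has $c(V)\leq 3k$, with equality only if $X$ is a toric $(S_3)^k$-bundle}.

Since the value $3k$ occurs, the growth in $k$ is exactly linear. For $k\geq 2$ we do not determine the best constant: we have not been able to decide whether a non-invariant subvariety can have $3k<c(V)\leq 4k-1$. On the other hand, the smoothness of $X$ cannot be dropped, in contrast with the case of invariant divisors: \emph{on $\Q$-factorial Gorenstein toric Fano varieties, $c(V)$ is unbounded already in codimension two} (proposition~\ref{singular}).

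One cannot reduce to invariant subvarieties by degenerating $V$, because a divisor class which is trivial on $V$ need not be trivial on any component of the limit. This happens already for a conic in $S_3$ breaking into two lines. We pass instead through the syzygies of the cohomology ring of $X$, which lead to a topological statement: \emph{the dual complex of any union of at least $5k$ irreducible invariant divisors has no reduced rational cohomology in degrees less than $k$} (theorem~\ref{acyclic}). For $k=1$ this is the connectedness result of \cite[lemma 4.3]{cas03}.

\bigskip

{\bf\noindent Contents:}

\medskip

\noindent 1. Preliminaries: maximal cones and wall crossing\dotfill\pageref{uno}\\
2. Fixed points and invariant divisors\dotfill\pageref{due}\\
3. Unions of invariant divisors\dotfill\pageref{tre}\\
4. Picard number of subvarieties\dotfill\pageref{quattro}\\
5. Examples: lower bounds and singular varieties\dotfill\pageref{cinque}

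\section{Preliminaries: maximal cones and wall crossing}\label{uno}

We refer to \cite{ewald,fulton} for toric geometry. Let $\Sigma$ be the fan of $X$, in the lattice $N$, and let $G$ be the set of primitive generators of its rays. We identify a cone with its set of generators, so that $\Sigma$ is a simplicial complex on $G$. Let $\F$ be the set of maximal cones. For $I\subseteq G$ we write $z_I=\sum_{v\in I}v$.

Each $F\in\F$ is a basis of $N$. Let $\{y^*_F\}_{y\in F}$ be the dual basis and $u_F=\sum_{y\in F}y_F^*$. Thus $u_F=1$ on $F$, and the Fano condition says that $u_F\leq 0$ on $G\sm F$.

Every $s\in N$ can be written uniquely as $s=\sum_{x\in\sigma(s)}a_xx$, with $\sigma(s)\in\Sigma$ and $a_x\in\Z_{>0}$. Set $\|s\|=\sum a_x$. Then
\begin{equation}\label{norm}
u_F(s)\leq\|s\|,\quad\text{with equality if and only if }\sigma(s)\subseteq F.
\end{equation}
So $\|s\|=\max_Fu_F(s)$, and for $I\subseteq G$ we get
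\begin{equation}\label{sum}
\|s+z_I\|\leq\|s\|+|I|,\quad\text{with equality if and only if }\sigma(s)\cup I\in\Sigma.
\end{equation}
In the case of equality, $\sigma(s+z_I)=\sigma(s)\cup I$. We also define
\[ Z(s)=\{v\in G\,|\,\sigma(s)\cup\{v\}\notin\Sigma\}. \]
Let $V(\sigma)$ be the invariant subvariety associated to $\sigma\in\Sigma$. It has dimension $n-|\sigma|$, and its fan has $|G|-|\sigma|-|Z(z_\sigma)|$ rays. Its invariant divisors are restrictions of those of $X$, hence
\begin{equation}\label{inv}
c(V(\sigma))=\rho_X-\rho_{V(\sigma)}=|Z(z_\sigma)|.
\end{equation}

Given $y\in F$, let $F^y=(F\sm\{y\})\cup\{y'\}$ be the other maximal cone containing the wall $F\sm\{y\}$. By smoothness $y_F^*(y')=-1$. Evaluating on the basis $F^y$ we find
\begin{equation}\label{wall}
(y')^*_{F^y}=-y_F^*,\qquad u_{F^y}=u_F-d\,y_F^*,\quad\text{where }d=1-u_F(y').
\end{equation}
The integer $d$ is the anticanonical degree of the curve $V(F\sm\{y\})$, so $d\geq\iota\geq 1$.

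The next three lemmas are known, and we include their short proofs. For the first, see \cite[lemma 5.5]{nill} and \cite[lemmas 2 and 4]{cas06}. The second is the usual way of bounding edge paths in a lattice polytope, as in \cite{ko}. The third is a case of Minkowski's relation, see \cite[remark 5]{cas06}.

\begin{lemma}\label{level}
Let $F\in\F$ and $v\in G\sm F$. Then $u_F(v)\leq 1-\iota$. If $u_F(v)=0$ and $y_F^*(v)<0$, then $y_F^*(v)=-1$ and $F^y=(F\sm\{y\})\cup\{v\}$.
\end{lemma}
\begin{proof}
As $v$ is not in the cone $F$, there is $y\in F$ with $y_F^*(v)<0$. For any such $y$, (\ref{wall}) gives $1\geq u_{F^y}(v)=u_F(v)+d\,|y_F^*(v)|$. Both statements follow.
\end{proof}

\begin{lemma}\label{path}
For every $s\in N$ and $F\in\F$ there is $F'\in\F$ with $\sigma(s)\subseteq F'$ and $|F\sm F'|\leq\|s\|-u_F(s)$.
\end{lemma}
\begin{proof}
If $s$ is not in the cone $F$, choose $y\in F$ with $y_F^*(s)<0$ and replace $F$ by $F^y$. This changes one generator and increases $u_F(s)$ by at least 1. By (\ref{norm}), the process stops after at most $\|s\|-u_F(s)$ steps.
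\end{proof}

\begin{lemma}\label{zero}
$\sum_{F\in\F}u_F=0$.
\end{lemma}
\begin{proof}
In the sum $\sum_F\sum_{y\in F}y_F^*$ each wall contributes two terms, which cancel by (\ref{wall}).
\end{proof}

Finally, we will use the equality case of the bound for divisors.

\begin{teo}[Casagrande \cite{cas03}, 2.4.3]\label{hexagon}
Let $v\in G$ with $|Z(v)|\geq 3$. Then $X$ is a toric $S_3$-bundle over a smooth toric Fano variety $Y$, and $v$ belongs to the set $H\subseteq G$ of the six generators of the fan of the fiber.
\end{teo}

\noindent We call such a set $H$ a \emph{hexagon}. In terms of fans (see \cite[VI.6.7]{ewald}), $\Sigma$ is the join of a 6-cycle on $H$ and of a complex on $G\sm H$ isomorphic to the one given by the fan of $Y$. For each $v\in H$ we have $H=Z(v)\cup(-Z(v))$, so distinct hexagons are disjoint.

\section{Fixed points and invariant divisors}\label{due}

For $v\in G$ and $B\subseteq G$ set
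\[ p(v)=\frac{|\{F\in\F\,|\,v\in F\}|}{|\F|},\qquad p(B)=\sum_{v\in B}p(v). \]
Thus $p(v)$ is the proportion of the fixed points of $X$ which lie on the divisor $V(v)$. The following estimate adapts the averaging argument of \cite{cas06}, which treats all generators together, to a single generator.

\begin{prop}\label{third}
For every $v\in G$ we have $p(v)\geq\frac13$. If equality holds, then $v$ belongs to a hexagon.
\end{prop}
\begin{proof}
Let $q$ and $r$ be the proportions of cones $F\in\F$ with $u_F(v)=0$ and with $u_F(v)<0$, so that $p(v)+q+r=1$. Lemma~\ref{zero} gives $r\leq p(v)$, with equality only if $u_F(v)\geq -1$ for all $F$.

Consider the pairs $(F,y)$ with $u_F(v)=0$, $y\in F$ and $y_F^*(v)<0$. Each $F$ with $u_F(v)=0$ occurs in at least one pair. By lemma~\ref{level}, $v\in F^y$ and $F=(F^y)^v$, so the map $(F,y)\mapsto F^y$ is injective. Hence $q\leq p(v)$, and $p(v)\geq\frac13$.

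Suppose that $p(v)=\frac13$. From $r=p(v)$ we get $\|-v\|=1$, that is, $-v\in G$. From $q=p(v)$ we see that each maximal cone $F'$ containing $v$ is of the form $F^y$, where $u_F(v)=0$ and $y_F^*(v)=-1$ is the only negative coordinate of $v$. So $v+y=z$ for some $z\in F'\sm\{v\}$. The cone $(F')^z$ contains $v$ but not $z$, and gives a second relation $v+y_1=z_1$ with $z_1\neq z$. A sum of two distinct generators of a cone is neither zero nor a generator. Thus $-v,y,y_1$ are three distinct elements of $Z(v)$, and theorem~\ref{hexagon} applies.
\end{proof}

\begin{defi}
A triple $(s,B,K)$, with $s\in N$, $B\subseteq G$ and $K\in\Z$, is \emph{admissible} if
\[ |F\cap B|+u_F(s)\leq K\qquad\text{for all }F\in\F. \]
\end{defi}

\noindent For instance, $(s,\emptyset,\|s\|)$ is admissible. Averaging over $\F$ and using lemma~\ref{zero} and proposition~\ref{third}, we see that every admissible triple satisfies
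\begin{equation}\label{average}
\tfrac13|B|\leq p(B)\leq K.
\end{equation}
The next lemma will allow us to move $s$, and to collect in $B$ the sets $Z(s)$ met on the way.

\begin{lemma}\label{moves}
Let $(s,B,K)$ be admissible.
\begin{enumerate}[(i)]
\item For any $Z\subseteq Z(s)$, the triple $(s,B\cup Z,K)$ is admissible.
\item If $A\subseteq G\sm B$ and $\sigma(s)\cup A\notin\Sigma$, then $(s+z_A,\,B,\,K+|A|-1)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $F\in\F$ and choose $F'$ as in lemma~\ref{path}. Since $u_{F'}(s)=\|s\|$, we have $|F'\cap B|\leq K-\|s\|$. Hence
\begin{equation}\label{two}
|F'\cap B|+|F\sm F'|\leq K-u_F(s).
\end{equation}

$(i)$ The cone $F'$ contains $\sigma(s)$, so it is disjoint from $Z$. Therefore $F\cap(B\cup Z)\subseteq(F'\cap B)\cup(F\sm F')$, and we conclude by (\ref{two}).

$(ii)$ If $A\not\subseteq F$, then $u_F(z_A)\leq|A|-1$, which gives the required inequality. Suppose that $A\subseteq F$, so that $u_F(z_A)=|A|$. Since $\sigma(s)\cup A\notin\Sigma$, some element of $A$ lies in $F\sm F'$, and this element is not in $B$. So (\ref{two}) yields $|F\cap B|\leq K-u_F(s)-1$, which is what we need.
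\end{proof}

\section{Unions of invariant divisors}\label{tre}

For $W\subseteq G$, let $\Sigma_W=\{I\in\Sigma\,|\,I\subseteq W\}$. This is the dual complex of the divisor $\bigcup_{v\in W}V(v)$.

\begin{teo}\label{acyclic}
Suppose that $\widetilde{H}^{k-1}(\Sigma_W,\Q)\neq 0$ for some $k\geq 1$. Then
\[ |W|\leq 5k-1\qquad\text{and}\qquad(\iota-1)(|W|-k)\leq k. \]
\end{teo}

To argue by induction we need a larger family of complexes. For $s\in N$ and $W\subseteq G$ set
\[ \Sigma(s,W)=\{I\subseteq W\,|\,\sigma(s)\cup I\in\Sigma\},\qquad H^j(s,W)=\widetilde{H}^{j-1}(\Sigma(s,W),\Q). \]
Thus $\Sigma(0,W)=\Sigma_W$. Let $\Lambda$ be the exterior algebra over $\Q$ on symbols $e_v$, $v\in W$, with differential given by left multiplication by $\sum_{v\in W}e_v$. It has a basis of monomials $e_I$, $I\subseteq W$, with $e_I$ in degree $|I|$. Let $C(s,W)$ be the quotient of $\Lambda$ by the span of the $e_I$ with $I\notin\Sigma(s,W)$. Then $H^j(s,W)$ is the cohomology of $C(s,W)$ in degree $j$. In particular it vanishes for $j<0$, and $H^j(s,\emptyset)\neq0$ only for $j=0$.

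The key step replaces a non-zero cohomology group by another one, on a smaller set of generators. It uses the filtration by $\|\cdot\|$, which also underlies Batyrev's description of the quantum cohomology of $X$ \cite{bat}.

\begin{lemma}\label{jump}
Suppose that $W\neq\emptyset$ and $H^j(s,W)\neq 0$. Then there is a subset $A\subseteq W$ such that
\[ \sigma(s)\cup A\notin\Sigma\qquad\text{and}\qquad H^{j+1-|A|}(s+z_A,\,W\sm A)\neq 0. \]
\end{lemma}
\begin{proof}
For $I\subseteq W$ set $\delta(I)=\|s\|+|I|-\|s+z_I\|$. By (\ref{sum}), $\delta$ is non-negative and non-decreasing, and $\delta(I)=0$ if and only if $I\in\Sigma(s,W)$. So the spaces
\[ \Lambda_t=\langle e_I\,|\,\delta(I)\geq t\rangle \]
form a finite filtration of $\Lambda$ by subcomplexes, with $\Lambda/\Lambda_1=C(s,W)$. Since $W\neq\emptyset$, the complex $\Lambda$ is exact. Hence $H^{j+1}(\Lambda_1)\simeq H^j(s,W)\neq 0$, and
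\begin{equation}\label{graded}
H^{j+1}(\Lambda_t/\Lambda_{t+1})\neq 0\quad\text{for some }t\geq 1.
\end{equation}
Let us call $A\subseteq W$ \emph{reduced} if $A\cap\sigma(s+z_A)=\emptyset$.

\smallskip

\noindent\emph{Claim:} every $I\subseteq W$ is in a unique way a disjoint union $A\cup J$, with $A$ reduced and $J\in\Sigma(s+z_A,W\sm A)$.

\noindent\emph{Proof of the claim.} Given such a decomposition, we have
\begin{equation}\label{support}
\sigma(s+z_I)=\sigma(s+z_A)\cup J.
\end{equation}
As $A$ is reduced, this forces $J=I\cap\sigma(s+z_I)$, which proves uniqueness. Conversely, define $J$ by this formula and set $A=I\sm J$. The coordinates of $s+z_I$ in the cone $\sigma(s+z_I)$ are positive integers, so $s+z_A=(s+z_I)-z_J$ still lies in this cone. Thus $\sigma(s+z_A)\cup J\subseteq\sigma(s+z_I)$. It follows that $J\in\Sigma(s+z_A,W\sm A)$ and that $A$ is reduced.

\smallskip

Let $I=A\cup J$ be as in the claim; then $\delta(I)=\delta(A)$ by (\ref{sum}). For $v\in W\sm I$, (\ref{sum}) and (\ref{support}) show that $\delta(I\cup\{v\})=\delta(I)$ if and only if $J\cup\{v\}\in\Sigma(s+z_A,W\sm A)$. Therefore, up to the sign of the differential on each summand, we have an isomorphism of complexes
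\[ \Lambda_t/\Lambda_{t+1}\simeq\bigoplus_{A\text{ reduced},\ \delta(A)=t}e_A\wedge C(s+z_A,W\sm A). \]
By (\ref{graded}), some $A$ with $\delta(A)\geq 1$ has $H^{j+1-|A|}(s+z_A,W\sm A)\neq 0$. The condition $\delta(A)\geq1$ means that $\sigma(s)\cup A\notin\Sigma$.
\end{proof}

In lemma~\ref{jump} the degree drops by $|A|-1$, exactly the amount by which $K$ grows in lemma~\ref{moves}$(ii)$. This gives the following.

\begin{lemma}\label{collect}
Let $(s,B,K)$ be admissible, and let $W\subseteq G\sm B$ with $H^j(s,W)\neq 0$. Then there is $B'\subseteq W$ such that
\[ |W\sm B'|\leq 2j\qquad\text{and}\qquad p(B\cup B')\leq K+j. \]
\end{lemma}
\begin{proof}
We use induction on $|W|$. If $W=\emptyset$, then $j=0$ and the statement follows from (\ref{average}). Let $W\neq\emptyset$, and set $Z=W\cap Z(s)$.

Suppose that $Z\neq\emptyset$. We have $\Sigma(s,W\sm Z)=\Sigma(s,W)$, and $(s,B\cup Z,K)$ is admissible by lemma~\ref{moves}$(i)$. Induction applied to this triple and to $W\sm Z$ gives a set $B''$, and we take $B'=B''\cup Z$.

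Suppose that $Z=\emptyset$, and let $A$ be given by lemma~\ref{jump}. Since $\sigma(s)\cup A\notin\Sigma$ and $Z=\emptyset$, we have $|A|\geq 2$. Set $K'=K+|A|-1$ and $j'=j+1-|A|$. By lemma~\ref{moves}$(ii)$, we can apply induction to $(s+z_A,B,K')$ and $W\sm A$. We get $B'\subseteq W\sm A$ with $p(B\cup B')\leq K'+j'=K+j$ and
\[ |W\sm B'|\leq|A|+2j'=2j+2-|A|\leq 2j.\qedhere \]
\end{proof}

\begin{proof}[Proof of theorem \ref{acyclic}]
We prove the first inequality by induction on $n$. Suppose that $G$ contains no hexagon. Lemma~\ref{collect}, applied to the triple $(0,\emptyset,0)$, gives $B'\subseteq W$ with $|W\sm B'|\leq 2k$ and $p(B')\leq k$. By proposition~\ref{third} every generator has $p(v)>\frac13$. So $|B'|\leq 3k-1$ and $|W|\leq 5k-1$.

Suppose now that $G$ contains a hexagon $H$, and let $Y$ be the base of the corresponding bundle. Then $\Sigma_W$ is the join of $\Sigma_{W\cap H}$ and $\Sigma_{W\sm H}$. By the K\"unneth formula, $k=k_1+k_2$ with $H^{k_1}(0,W\cap H)\neq 0$ and $H^{k_2}(0,W\sm H)\neq 0$. An induced subcomplex of a 6-cycle with non-zero reduced cohomology has no vertices ($k_1=0$), or is disconnected and has at most four vertices ($k_1=1$), or is the whole cycle ($k_1=2$). In each case $|W\cap H|\leq 4k_1$. If $k_2=0$, then $W\subseteq H$ and $|W|\leq 4k\leq 5k-1$. If $k_2\geq 1$, induction applied to $Y$ gives $|W\sm H|\leq 5k_2-1$, and again $|W|\leq 5k-1$.

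\smallskip

For the second inequality, we show by induction on $|W|$ that
\[ H^j(s,W)\neq 0\quad\Longrightarrow\quad(\iota-1)(|W|-j)\leq\|s\|+j; \]
the theorem is the case $s=0$. The implication is clear if $W=\emptyset$. Otherwise take $A$ as in lemma~\ref{jump}, and set $s'=s+z_A$, $W'=W\sm A$, $j'=j+1-|A|$. Every $F\in\F$ misses some element of $\sigma(s)\cup A$, on which $u_F\leq 1-\iota$ by lemma~\ref{level}. Hence $\|s'\|\leq\|s\|+|A|-\iota$, and
\[ |W'|-j'=|W|-j-1,\qquad\|s'\|+j'\leq\|s\|+j-(\iota-1). \]
So the inequality for $(s',W',j')$ implies the one for $(s,W,j)$.
\end{proof}

\section{Picard number of subvarieties}\label{quattro}

We can now prove our main result.

\begin{teo}\label{main}
Let $X$ be a smooth toric Fano variety of pseudo-index $\iota$, and let $V\subset X$ be any irreducible closed subvariety of codimension $k\geq 1$. Then:
\begin{enumerate}[(i)]
\item $c(V)\leq 4k-1$;
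\item $(\iota-1)\,c(V)\leq k$;
\item if $V$ is invariant, then $c(V)\leq 3k$. Equality holds if and only if $X$ is a toric $(S_3)^k$-bundle over a smooth toric Fano variety, and $V$ is the subbundle whose fiber is a product of $k$ exceptional curves, one in each factor.
\end{enumerate}
\end{teo}

\noindent Parts $(i)$ and $(ii)$ depend only on the class of $V$, and will follow from a property of arbitrary cohomology classes.

\begin{prop}\label{annihilator}
Let $k\geq1$ and $0\neq\alpha\in H^{2k}(X,\Q)$, and let $r$ be the dimension of $\{D\in H^2(X,\Q)\,|\,D\cdot\alpha=0\}$. Then $r\leq 4k-1$ and $(\iota-1)r\leq k$.
\end{prop}
\begin{proof}
We may assume $r\geq 1$. Let $R=\Q[x_v\,|\,v\in G]$ with $\deg x_v=1$, and let $\Q[\Sigma]=R/(\prod_{v\in I}x_v\,|\,I\notin\Sigma)$ be the Stanley--Reisner ring. Let $E_\bullet$ be its minimal graded free resolution over $R$. We use two classical facts.
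\begin{enumerate}[(a)]
\item (Hochster's formula, \cite[theorem 5.5.1]{bh}.) The number of generators of $E_r$ of degree $r+i$ is $\sum_{|W|=r+i}\dim\widetilde{H}^{i-1}(\Sigma_W,\Q)$.
\item (\cite[\S 10]{danilov}.) Let $m_1,\dots,m_n$ be a basis of the lattice dual to $N$, and $\theta_l=\sum_vm_l(v)x_v$. Then $\theta_1,\dots,\theta_n$ is a regular sequence on $\Q[\Sigma]$, and the quotient is the ring $M=\bigoplus_iH^{2i}(X,\Q)$, with $H^{2i}$ in degree $i$.
\end{enumerate}
The ring $S=R/(\theta_1,\dots,\theta_n)$ is the symmetric algebra of $H^2(X,\Q)$, and by (b) the complex $E_\bullet\otimes_RS$ is a free resolution of $M$ over $S$.

Let $D_1,\dots,D_r\in S$ be independent linear forms annihilating $\alpha$, and set $S'=S/(D_1,\dots,D_r)$. Resolving $S'$ by the Koszul complex, we find
\[ \Tor^S_r(M,S')_{r+k}\simeq\{\beta\in M_k\,|\,D_1\beta=\cdots=D_r\beta=0\}\neq 0. \]
Computing the same group from the resolution of $M$, we see that $E_r\otimes_RS'$ is non-zero in degree $r+k$. So $E_r$ has a generator of degree $r+i$ for some $i\leq k$. By (a), there is $W\subseteq G$ with
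\[ |W|=r+i\qquad\text{and}\qquad\widetilde{H}^{i-1}(\Sigma_W,\Q)\neq 0. \]
The second condition gives $i\geq0$. Thus $W\neq\emptyset$, which in turn forces $i\geq 1$. Now theorem~\ref{acyclic} gives $r\leq 4i-1\leq 4k-1$ and $(\iota-1)r\leq i\leq k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Since $X$ is projective, $[V]\in H^{2k}(X,\Q)$ is non-zero. The classes $D\in H^2(X,\Q)$ which vanish on all curves in $V$ form a space of dimension $c(V)$. We claim that they satisfy $D\cdot[V]=0$. This is trivial if $V$ is a point. Otherwise, for any divisors $L_1,\dots,L_{n-k-1}$ on $X$, the class $L_1\cdots L_{n-k-1}\cdot[V]$ is represented by a 1-cycle supported on $V$, so its product with $D$ is zero. As the cohomology ring of $X$ is generated by divisors, the claim follows from Poincar\'e duality. Proposition~\ref{annihilator} now gives $(i)$ and $(ii)$.

For $(iii)$, let $V=V(\sigma)$ and $Z=Z(z_\sigma)$, so that $|\sigma|=k$ and $c(V)=|Z|$. The triple $(z_\sigma,Z,k)$ is admissible by lemma~\ref{moves}$(i)$, and (\ref{average}) gives $|Z|\leq 3k$.

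Suppose that $|Z|=3k$. Then $p(v)=\frac13$ for all $v\in Z$, so $Z$ is covered by hexagons. Each hexagon $H$ is a join factor of $\Sigma$, hence $|Z\cap H|$ is $0$, $3$ or $4$ according as $|\sigma\cap H|$ is $0$, $1$ or $2$. Since hexagons are disjoint, $\sigma$ must consist of one element from each of $k$ distinct hexagons $H_1,\dots,H_k$. The complex $\Sigma$ is the join of these $k$ cycles and of the complex induced on the remaining generators. So $X$ is a toric $(S_3)^k$-bundle and $V$ is as stated. The base is Fano, by theorem~\ref{hexagon} applied $k$ times. The converse follows from (\ref{inv}).
\end{proof}

As a consequence we obtain a version of \cite[corollary 4.2]{cas03} in any codimension, for morphisms which need be neither birational nor equivariant.

\begin{cor}
Let $f\colon X\rightarrow Y$ be a surjective morphism from a smooth toric Fano variety to a projective variety. For every irreducible subvariety $V\subset X$ of codimension $k\geq1$ we have $\rho_Y-\rho_{f(V)}\leq 4k-1$.
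\end{cor}
\begin{proof}
The map $f_*\colon\N(X)\rightarrow\N(Y)$ is surjective and sends $\N(V,X)$ into $\N(f(V),Y)$, whose dimension is at most $\rho_{f(V)}$.
\end{proof}

\section{Examples: lower bounds and singular varieties}\label{cinque}

\noindent\emph{Pseudo-index at least two.} Fix $\iota\geq 2$ and $k\geq\iota-1$, and let $r=\lfloor k/(\iota-1)\rfloor$. Take $X=(\pr{\iota-1})^r\times\pr{k+\iota}$ and $V=\{pt\}\times L$, with $L$ a linear subspace of codimension $k-r(\iota-1)$. Then $X$ has pseudo-index $\iota$, $V$ has codimension $k$, and $c(V)=r$. So theorem~\ref{main}$(ii)$ is optimal.

\medskip

\noindent\emph{Pseudo-index one.} In $X=(S_3)^k$, any product $V$ of $k$ irreducible curves has $c(V)=3k$. Moreover, choosing two opposite edges in each hexagon gives a set $W$ of $4k$ generators such that $\Sigma_W$ is homotopy equivalent to the sphere $S^{k-1}$. We do not know whether $5k-1$ can be replaced by $4k$ in theorem~\ref{acyclic}. If it can, the proof of theorem~\ref{main} gives $c(V)\leq 3k$ for all subvarieties.

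\medskip

We conclude with the singular case. The wedge construction below is the one used by Haase and Melnikov \cite{hm} to produce reflexive polytopes.

\begin{prop}\label{singular}
For every $m\geq 2$ there is a $\Q$-factorial Gorenstein toric Fano variety $X$ of dimension $3m-2$, with an irreducible invariant subvariety $V$ of codimension two such that $\rho_X-\rho_V\geq m+1$.
\end{prop}
\begin{proof}
In $\R^{m+1}$, with coordinates $(\lambda_1,\dots,\lambda_m,\mu)$, the inequalities
\[ 0\leq\mu\leq 2,\qquad 0\leq\lambda_i\leq 1+\mu\quad(i=1,\dots,m) \]
define a combinatorial cube with integral vertices. The affine function $h=1+\sum_i\lambda_i-\mu$ equals $-1$ at the vertex $(0,2)$ and is positive at all other vertices. Cutting by $h\geq 0$ we get a simple polytope $Q$, whose new vertices are $(0,1)$ and $(e_i,2)$, where $e_1,\dots,e_m$ is the standard basis of $\R^m$. The new facet $\{h=0\}$ is disjoint from the $m+1$ facets $\{\mu=0\}$ and $\{\lambda_i=1+\mu\}$.

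Let $o=\frac{1}{m-1}(1,\dots,1)$ and $\Gamma=\Z^{m+1}+\Z o$. The facets of $Q$ are defined by the functions
\[ 1+\mu-\lambda_i,\qquad(m-1)\lambda_i,\qquad(m-1)\mu,\qquad(m-1)(2-\mu),\qquad h. \]
Their values at $o$ are respectively $1$, $1$, $1$, $2m-3$ and $2$. In particular they are integer valued on $\Gamma$, and $o$ is an interior point of $Q$.

If a facet function $g$ has $g(o)\geq 2$, replace $(Q,\Gamma,o)$ by the wedge
\[ \{(b,t)\in Q\times\R\,|\,0\leq t\leq g(b)\},\qquad\Gamma\times\Z,\qquad(o,1). \]
This is again a simple lattice polytope. The function $g$ is replaced by the two facet functions $t$ and $g-t$, with values $1$ and $g(o)-1$ at the marked point; the other facet functions are unchanged.

After $2m-3$ steps all facet functions have value 1 at the marked point. Taking this point as the origin, we have a simple reflexive polytope of dimension $3m-2$. Its normal fan defines a $\Q$-factorial Gorenstein toric Fano variety $X$. The two facets arising from $h$ meet in the face $\{h=0\}$, which corresponds to an invariant subvariety $V$ of codimension two. This face is still disjoint from $m+1$ facets. Counting rays as in (\ref{inv}), we get $\rho_X-\rho_V\geq m+1$.
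\end{proof}

\end{document}
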